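\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\arn}{\operatorname{ar}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Why is the normal cone stable\\ under small perturbations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Perturbation, normal cone, filter regular sequence, initial ideal, Artin-Rees number, colon module}
\subjclass[2020]{Primary 13A30; Secondary 13D10, 14B12}

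\begin{abstract}
Let $J$ be a proper ideal of a Noetherian local ring $R$, and let $I$ be generated by a $J$-filter regular sequence. Quy and N.~V.~Trung proved that $\gr_J(R/I)$ stays the same when the generators of $I$ are changed by elements of an explicit power of $J$. We give a short, self-contained proof of their theorem, with the smaller exponent found recently by V.~D.~Trung. It rests on one linear map, which plays the role of multiplication by $f'/f$ when a generator $f$ is replaced by $f'$. The argument applies to every sequence of elements, once powers of $J$ are replaced by suitable annihilators.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring, $J \subseteq \fm$ an ideal, and $I = (f_1,\ldots,f_r)$. Adding elements of a high power of $J$ to the generators of $I$ may change the ring $R/I$. One can still hope to keep the associated graded ring $\gr_J(R/I)$, whose spectrum is the normal cone of $R/I$ along $J$.

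For an $\fm$-primary ideal $J$, this was shown by Srinivas and Trivedi \cite{ST} when $f_1,\ldots,f_r$ is part of a system of parameters of a generalized Cohen-Macaulay ring, and by Ma, Quy and Smirnov \cite{MQS} for all filter regular sequences. Quy and N.~V.~Trung \cite{QT} removed the restriction on $J$ and made the power of $J$ explicit. To state their result, put $I_0 = 0$ and
$$I_i = (f_1,\ldots,f_i), \qquad C_i = (I_{i-1}:f_i)/I_{i-1}, \qquad i = 1,\ldots,r.$$
We call $C_1,\ldots,C_r$ the \emph{colon modules} of the sequence. For a second sequence $f_1',\ldots,f_r'$ the corresponding objects are written with a prime. Let $a_J(M) = \inf\{n \ge 0 \mid J^nM = 0\}$. The sequence $f_1,\ldots,f_r$ is \emph{$J$-filter regular} if $a_J(C_i) < \infty$ for all $i$; equivalently, every associated prime of $R/I_{i-1}$ that contains $f_i$ also contains $J$. We write $\ini(I)$ for the initial ideal and $\arn_J(I)$ for the Artin-Rees number of $I$ with respect to $J$ (see Section 2).

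\begin{theorem} \label{main}
Let $f_1,\ldots,f_r$ be a $J$-filter regular sequence and $a_i = a_J(C_i)$. Put
$$N = \max\{a_1+\cdots+a_r,\ \arn_J(I_1),\ldots,\arn_J(I_r)\}+1.$$
Suppose that $f_i'-f_i \in J^N$ for all $i$, and let $I' = (f_1',\ldots,f_r')$. Then
\begin{enumerate}[{\rm (i)}]
\item $f_1',\ldots,f_r'$ is $J$-filter regular, and $a_J(C_i') = a_i$ for all $i$;
\item $\ini(I') = \ini(I)$;
\item $\gr_J(R/I') \cong \gr_J(R/I)$;
\item $\arn_J(I') = \arn_J(I)$.
\end{enumerate}
\end{theorem}

The main theorem of Quy and N.~V.~Trung \cite[Theorem 3.5]{QT} is this statement with the larger sum $a_1+2a_2+\cdots+2^{r-1}a_r$ in the definition of $N$, and with the weaker conclusion $a_J(C_i') \le 2^{i-1}a_i$ in (i). Their exponent was lowered by Tan \cite{Ta1,Ta2}. The form given above is due to V.~D.~Trung \cite[Corollary 3.4]{Tr}, who proved it for modules as well.

In all these papers the generators are changed one at a time, and the hard step is to control the colon module of a pair $f,g$ when $f$ is replaced by $f'$. In \cite[Proposition 3.4]{QT} this module is cut into two pieces by an exact sequence, and the pieces are examined separately with the help of an exchange lemma. This doubles the estimate for $a_J$ at each step. The later proofs start from that proposition or from its proof. Tan reverses the order of the steps in \cite{Ta1}, and shows in \cite{Ta2} that two extensions are equivalent by computing cocycles on a projective resolution. V.~D.~Trung \cite{Tr} uses the doubled estimate to get finiteness, and then removes the doubling by a comparison of mapping cones. This suggests the following problem.

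\begin{problem}
Can one write down a map from $(f):g$ onto $(f'):g$ that sends $f$ to $f'$?
\end{problem}

Our proof comes from an affirmative answer. If $f' = f+\e$ with $\e$ small, the fraction $\e x/f$ makes sense for every $x \in (f):g$, and $x \mapsto x+\e x/f$ is such a map. So the new colon module is a quotient of the old one, and there is nothing to estimate. The same fraction also makes the exchange lemma unnecessary. Since powers of $J$ play no part in the construction, we obtain a statement on arbitrary sequences, of which Theorem \ref{main} is a special case.

\begin{theorem} \label{general}
Let $f_1,\ldots,f_r$ be any elements of $R$. Put $\fa_i = \Ann(C_i)$, $c = \max_i \arn_J(I_i)$, and
$$\fq = J^{c+1} \cap \fm\fa_1\cdots\fa_r.$$
If $f_i'-f_i \in \fq$ for all $i$, then $\ini(I_i') = \ini(I_i)$ and $C_i' \cong C_i$ for all $i$.
\end{theorem}

Several ingredients have earlier sources. The plan of perturbing one generator modulo the others is the one followed in \cite{QT}. The two results of Section 2 are versions of \cite[Lemma 2.1, Propositions 2.3 and 3.2]{QT}. The estimate in Proposition \ref{pair}(i) for powers of $J$, and a similar use of Nakayama's lemma, occur in the proof of \cite[Proposition 3.4]{QT}. The invariance of the colon modules of a $J$-filter regular sequence was found in \cite{Ta2,Tr}. Our fraction is related to the correction term in \cite[Proposition 3.3]{Ta2}, where the division is by $g$ and takes place on a projective module, and to the factorization of $\e$ in the proof of \cite[Theorem 3.1]{Tr}. The contribution of this paper is the direct argument of Section 3 and the generality of Theorem \ref{general}.

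Section 2 treats initial ideals and the change of a single generator. Section 3 constructs the fraction and proves both theorems. None of the results cited above is used in the proofs.


\section{Initial ideal and change of one generator}

The \emph{initial ideal} of an ideal $I$ of $R$ is the ideal
$$\ini(I) = \bigoplus_{n \ge 0} (J^n \cap I + J^{n+1})/J^{n+1}$$
of $\gr_J(R)$. Thus $\ini(I) = \ini(I')$ means that
\begin{equation} \label{initial}
J^n \cap I \subseteq I'+J^{n+1} \quad \text{and} \quad J^n \cap I' \subseteq I+J^{n+1} \quad \text{for all } n \ge 0.
\end{equation}
The \emph{Artin-Rees number} $\arn_J(I)$ is the least $c \ge 0$ such that $J^{n+1} \cap I = J(J^n \cap I)$ for all $n \ge c$. It is finite by the Artin-Rees lemma, and $J^n \cap I \subseteq J^{n-c}I$ whenever $n \ge c \ge \arn_J(I)$.

\begin{lemma} \label{invariants}
If $\ini(I) = \ini(I')$, then $\gr_J(R/I) \cong \gr_J(R/I')$ and $\arn_J(I) = \arn_J(I')$.
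\end{lemma}

\begin{proof}
The first assertion holds because $\ini(I)$ is the kernel of the natural surjection $\gr_J(R) \to \gr_J(R/I)$. For the second, suppose that $c = \arn_J(I') > \arn_J(I)$. Then
$$J^c \cap I' \subseteq J^c \cap I + J^{c+1} = J(J^{c-1} \cap I) + J^{c+1} \subseteq J(J^{c-1} \cap I') + J^{c+1}.$$
Intersect with $I'$. Since $J^{c+1} \cap I' = J(J^c \cap I') \subseteq J(J^{c-1} \cap I')$, we get $J^c \cap I' = J(J^{c-1} \cap I')$, against the minimality of $c$. By symmetry the two numbers are equal.
\end{proof}

We now change one generator of an ideal. The other generators are collected in an ideal $L$.

\begin{proposition} \label{one}
Let $I = L+(f)$ and $I' = L+(f')$, where $f' = f+\e$. Suppose that $\e(L:f) \subseteq L$ and $\e \in J^{c+1}$ for some $c \ge \arn_J(I)$. Then $L:f' = L:f$ and $\ini(I') = \ini(I)$.
\end{proposition}

\begin{proof}
For $x \in R$ and $n \ge 0$ we claim that
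\begin{equation} \label{order}
xf \in L+J^n \ \Longrightarrow\ x\e \in L+J^{n+1}.
\end{equation}
This is clear for $n \le c$. For $n > c$ we have $xf \in L + J^n \cap I \subseteq L+J^{n-c}f$. Hence $x \in J^{n-c}+(L:f)$, and multiplication by $\e$ gives the claim.

It follows by induction on $n$ that
\begin{equation} \label{colon}
(L+J^n):f = (L+J^n):f'.
\end{equation}
Indeed, both sides equal $R$ for $n = 0$. If one of $xf$, $xf'$ lies in $L+J^{n+1}$, then $xf \in L+J^n$ by the induction hypothesis. So their difference $x\e$ lies in $L+J^{n+1}$ by \eqref{order}, and hence both do. Intersecting \eqref{colon} over all $n$ gives $L:f = L:f'$ by Krull's intersection theorem.

Finally, let $l \in L$ and $x \in R$. If one of $l+xf$, $l+xf'$ lies in $J^n$, then their difference lies in $L+J^{n+1}$ by \eqref{colon} and \eqref{order}. As $L \subseteq I \cap I'$, this proves \eqref{initial}.
\end{proof}


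\section{Perturbation of arbitrary sequences}

To apply Proposition \ref{one} repeatedly we must know which elements annihilate $(L:f)/L$, and what happens to the colon modules after each step. Both are questions on a pair of elements.

In the next two statements, $M$ is a finitely generated $R$-module, colons are taken in $M$, and we fix $f,g \in R$ and ideals $\fa,\fb$ such that
$$\fa(0:f) = 0 \quad \text{and} \quad \fb(fM:g) \subseteq fM.$$
The following map should be read as $x \mapsto \delta x/f$.

\begin{lemma} \label{fraction}
For each $\delta \in \fa\fb$ there is an $R$-linear map $\theta\colon (fM:g) \to M$ such that, for all $x,y,z \in M$,
\begin{enumerate}[{\rm (a)}]
\item $\theta(fz) = \delta z$;
\item $gx = fy$ implies $g\theta(x) = \delta y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are additive in the pair $(\delta,\theta)$, so let $\delta = uv$ with $u \in \fa$, $v \in \fb$. Given $x \in fM:g$, write $vx = ft$ with $t \in M$ and put $\theta(x) = ut$. The element $t$ is unique modulo $0:f$, which is killed by $u$. Therefore $\theta$ is well defined and linear. For $x = fz$ we can take $t = vz$, which gives (a). If $gx = fy$, then $f(gt-vy) = 0$. Hence $u(gt-vy) = 0$, which is (b).
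\end{proof}

\begin{proposition} \label{pair}
With the above notation the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\fa\fb(gM:f) \subseteq gM$.
\item If $f' = f+\e$ with $\e \in \fm\fa\fb$ and $gM:f' = gM:f$, then $(f'M:g)/f'M$ is a homomorphic image of $(fM:g)/fM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $fy = gx$ and $\delta \in \fa\fb$, then $\delta y = g\theta(x) \in gM$ by Lemma \ref{fraction}.

(ii) Write $\e = \sum_k m_k\delta_k$ with $m_k \in \fm$ and $\delta_k \in \fa\fb$. Let $\theta_k$ be a map attached to $\delta_k$ by Lemma \ref{fraction}, and put
$$\varphi(x) = x+\sum_k m_k\theta_k(x), \qquad x \in fM:g.$$
By (a), $\varphi(fM) = f'M$. By (b), $gx = fy$ implies $g\varphi(x) = f'y$. So $\varphi$ maps $fM:g$ into $f'M:g$, and it remains to show that it is onto.

Each $\theta_k$ maps $0:g$ into itself, by (b) with $y = 0$. Thus $\varphi$ restricts to an endomorphism of $0:g$ that is the identity modulo $\fm$, and $\varphi(0:g) = 0:g$ by Nakayama's lemma. Now let $x' \in f'M:g$, say $gx' = f'y$. Then $y \in gM:f' = gM:f$, so $fy = gx$ for some $x \in fM:g$. Therefore $g\varphi(x) = f'y = gx'$, and $x' \in \varphi(x)+(0:g)$ lies in the image of $\varphi$.
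\end{proof}

We are ready to treat sequences of any length.

\begin{proof}[Proof of Theorem \ref{general}]
We first prove the weaker assertion
\begin{equation} \label{weak}
\ini(I_i') = \ini(I_i) \ \text{ and } \ C_i' \text{ is a homomorphic image of } C_i, \quad i = 1,\ldots,r.
\end{equation}
This relation between two sequences is transitive. Moreover it implies $\fq \subseteq \fq'$, since $c' = c$ by Lemma \ref{invariants} and $\fa_i \subseteq \fa_i'$ for all $i$. Hence the elements may be changed one after another, and it suffices to prove \eqref{weak} when a single element $f = f_j$ is replaced by $f' = f+\e$ with $\e \in \fq$.

Nothing changes for $i < j$. For $i \ge j$, let $L_i$ be the ideal generated by the $f_k$ with $k \le i$ and $k \neq j$. Then $I_i = L_i+(f)$ and $I_i' = L_i+(f')$. If $i > j$, taking $M = R/L_{i-1}$ and $g = f_i$ gives
\begin{equation} \label{dictionary}
0:_M f = \frac{L_{i-1}:f}{L_{i-1}}, \quad \frac{gM:f}{gM} \cong \frac{L_i:f}{L_i}, \quad \frac{fM:g}{fM} \cong C_i, \quad \frac{f'M:g}{f'M} \cong C_i'.
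\end{equation}
We have
\begin{equation} \label{product}
\fa_j\cdots\fa_i\,(L_i:f) \subseteq L_i \quad \text{for all } i \ge j.
\end{equation}
For $i = j$ this holds by the definition of $\fa_j$, because $L_j = I_{j-1}$. The step from $i-1$ to $i$ is Proposition \ref{pair}(i), applied to \eqref{dictionary} with $\fa = \fa_j\cdots\fa_{i-1}$ and $\fb = \fa_i$.

By \eqref{product}, $\e(L_i:f) \subseteq L_i$. Since also $\e \in J^{c+1}$, Proposition \ref{one} yields
$$\ini(I_i') = \ini(I_i) \quad \text{and} \quad L_i:f' = L_i:f \quad \text{for all } i \ge j.$$
For $i = j$ the second equality says that $C_j' = C_j$. For $i > j$ it says that $gM:f' = gM:f$. So Proposition \ref{pair}(ii), with the same $\fa$ and $\fb$, shows that $C_i'$ is a homomorphic image of $C_i$. This proves \eqref{weak}.

Return to the general case. As $\fq \subseteq \fq'$, we can apply \eqref{weak} with the two sequences interchanged. This gives surjections $C_i \to C_i' \to C_i$. A surjective endomorphism of a Noetherian module is injective, so $C_i \cong C_i'$.
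\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $J \subseteq \fm$ and $J^{a_i} \subseteq \fa_i$, we have $J^N \subseteq \fq$. Theorem \ref{general} gives (i) and (ii). Lemma \ref{invariants} then gives (iii) and (iv).
\end{proof}

For a sequence that is not $J$-filter regular, no power of $J$ preserves all the ideals $\ini(I_i)$, by the converse theorem in \cite[Section 3]{QT}. Theorem \ref{general} still provides an ideal of perturbations that do preserve them.

\begin{example}
Let $R = k[[X,Y,Z]]/(XY,YZ) = k[[x,y,z]]$ for a field $k$, and let $J = \fm$ and $f_1 = x$. Here $C_1 = (y)$ and $\fa_1 = (x,z)$, so $x$ is not filter regular. The ideal $(x+y^n)$ contains $y^{n+1}$, whose initial form is not in $\ini((x))$. Hence $\ini((x+y^n)) \neq \ini((x))$ for every $n \ge 1$. On the other hand, $\arn_\fm((x)) = 1$ and $\fq = (x,z)^2$. By Theorem \ref{general}, $\ini((x+\e)) = \ini((x))$ for every $\e \in (x,z)^2$.
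\end{example}


\end{document}
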